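\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}{Problem}

\begin{document}

\title{Triangle Waves and the Strong Dirac Conjecture for Pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Lund, Purdy, and Smith:
for every $j \geq 1$, some arrangement of $18j+7$ pseudolines has at most
$8j+2$ vertices on each member. The pseudolines are straight lines and
triangle waves on a M\"obius strip, and their vertices are counted by a
parity argument.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A basic question in incidence geometry is how few intersection points the
lines of an arrangement can carry, and whether the answer changes when the
lines are allowed to bend. An \emph{arrangement of pseudolines} is a finite
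family of simple closed curves in the real projective plane $\mathbb{P}^2$ in
which every two curves have exactly one common point, and cross there. These
common points are the \emph{vertices}. We call an arrangement $L$
\emph{nontrivial} if it has more than one vertex, and write $r(L)$ for the
largest number of vertices on one member of $L$. The following conjecture goes
back to Dirac \cite{Dir51}.

\begin{conj}[Strong Dirac]\label{conj:strongDirac}
There is a constant $c$ such that $r(L) \geq n/2 - c$ for every nontrivial
arrangement $L$ of $n$ straight lines.
\end{conj}

Beck \cite{Beck83} and Szemer\'edi and Trotter \cite{ST83} showed that $r(L)$
grows linearly with $n$. Han \cite{Han17} proved $r(L) \geq n/3 + 1$ for
straight lines, and Dumitrescu \cite{Dum22} proved $r(L) \geq n/845$ for
pseudolines when $n$ is large.

Lund, Purdy, and Smith \cite{LPS14} discovered that Conjecture
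\ref{conj:strongDirac} does not extend to pseudolines, by finding arbitrarily
large examples with $r(L) < 4n/9$. In this note we reprove their theorem, with
the same parameters. The bound and the pattern of incidences come from the
earlier work. Our contribution is a formula for the curves, from which both
the crossing property and the bound can be checked directly, without
induction, pictures, or outside results.

Section \ref{sec:strongDirac} recalls the original approach, Section
\ref{sec:strip} sets up coordinates, and Section \ref{sec:counterexample}
contains the proof. Section \ref{sec:openProblems} poses two questions.

\section{Strong Dirac conjecture}\label{sec:strongDirac}

Felsner's straight-line arrangements \cite[p.~313]{BMP05} show that the
constant $c$ in Conjecture \ref{conj:strongDirac} must be at least $3/2$. The
pseudoline examples of \cite{LPS14} fall short of $n/2$ by a linear amount.
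They are described by Eppstein's kaleidoscope method \cite{Epp05}: a red beam
and a blue beam bounce inside a wedge, with the $i$th red bounce at the same
point as the $3i$th blue bounce, and the wedge is reflected around its corner.
The vertices are counted in \cite{LPS14} by an induction that lengthens the
beams. For the fact that the resulting curves form an arrangement, that paper
relies on Berman \cite{Ber08}, who had studied the family in her work on
simplicial arrangements.

The idea here is to choose coordinates in which the $i$th blue bounce has
height $i$ and the $i$th red bounce has height $3i$. The unfolded beams then
become straight segments of slopes $\pm 1$ and $\pm 3$.

\subsection{Strip presentation of pseudoline arrangements}\label{sec:strip}

We use the standard model of pseudolines as graphs on a M\"obius strip (see,
for example, Pilaud and Pocchiola \cite{PP12}). Fix a positive integer $h$,
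and let $O = [0:0:1]$. The map
\[
(x,y) \longmapsto \Bigl[\cos\frac{\pi x}{2h} : \sin\frac{\pi x}{2h} : y\Bigr]
\]
identifies $\mathbb{P}^2 \setminus \{O\}$ with $\mathbb{R}^2$ modulo
$(x,y) \sim (x+2h,-y)$. Each vertical line, together with $O$, is a straight
line of $\mathbb{P}^2$. Call a continuous function $f$ \emph{antiperiodic} if
$f(x+2h) = -f(x)$ for all $x$. The graph of such a function is a simple closed
curve in $\mathbb{P}^2$ that avoids $O$ and meets each vertical line in a
single crossing.

Let $w$ be the \emph{triangle wave}, the antiperiodic function with
\[
w(x) = x \qquad \text{for } -h \leq x \leq h.
\]
Thus $w(x) = 2h - x$ on $[h,3h]$, and $w$ has period $4h$. From these two
linear pieces we see that $w$ has slopes $\pm 1$, that $|w| \leq h$, and that
for all real $x$ and $x'$,
\begin{gather}
w(x) \equiv x \ \text{ or } \ w(x) \equiv -x \pmod{2}, \label{eq:parity}\\
w(x) = w(x') \iff x \equiv x' \ \text{ or } \ x + x' \equiv 2h \pmod{4h}.
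\label{eq:level}
\end{gather}

\subsection{Pseudoline counterexample to the Strong Dirac conjecture}
\label{sec:counterexample}

\begin{thm}[Lund, Purdy, and Smith]\label{thm:main}
For every integer $j \geq 1$, there is a nontrivial arrangement $L$ of $18j+7$
pseudolines with $r(L) \leq 8j+2$.
\end{thm}

Put $h = 3j+1$. Let $L$ consist of the following $6h+1 = 18j+7$ curves (Figure
\ref{fig:strip} illustrates $j=1$):
\begin{itemize}
\item the $2h$ \emph{spokes} $x = k$, for $k = 0, 1, \dots, 2h-1$, each
including $O$;
\item the $2h$ \emph{blue waves} $y = w(x-a)$, for $a = 0, 2, \dots, 4h-2$;
\item the $2h$ \emph{red waves} $y = 3w(x-a)$, for $a = 0, 2, \dots, 4h-2$;
\item the \emph{axis} $y = 0$.
\end{itemize}
Every member other than a spoke has the form $y = s\,w(x-a)$, where
$s \in \{0,1,3\}$ and $a$ is even.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.28cm]
  \foreach \k in {-4,...,4} { \draw[gray] (\k,-13) -- (\k,13); }
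  \draw (-4,0) -- (4,0);
  \begin{scope}
    \clip (-4,-13) rectangle (4,13);
    \foreach \a in {0,2,...,14} {
      \draw[red] (\a-20,-12) -- (\a-12,12) -- (\a-4,-12)
                 -- (\a+4,12) -- (\a+12,-12);
      \draw[blue] (\a-20,-4) -- (\a-12,4) -- (\a-4,-4)
                 -- (\a+4,4) -- (\a+12,-4);
    }
  \end{scope}
  \draw[blue,very thick] (-4,-4) -- (4,4);
  \foreach \k in {-4,...,3} { \fill (\k,\k) circle (2pt); }
  \foreach \k in {-1.5,1.5} { \filldraw[fill=white] (\k,\k) circle (2pt); }
\end{tikzpicture}
\caption{The $25$ curves for $j=1$. The two sides are glued with a flip. The
bold wave has eight vertices on spokes (black) and two more between spokes
(white).}
\label{fig:strip}
\end{figure}

\begin{proof}
\emph{The curves form an arrangement.}
Two spokes cross only at $O$, and a spoke crosses each of the other curves
once. For two of the other curves, consider the difference
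\[
d(x) = s\,w(x-a) - t\,w(x-b), \qquad s \geq t.
\]
Since $d$ is antiperiodic, it has a zero. If this zero is unique modulo $2h$,
then antiperiodicity forces $d$ to change sign there, and the curves meet in a
single crossing. It remains to check uniqueness.

If $s > t$, then $d$ is strictly increasing on $[a-h,a+h]$, because there
$s\,w(x-a)$ has slope $s$ and $t\,w(x-b)$ has slopes $\pm t$. So the zero is
unique modulo $2h$. If $s = t$, then the curves are waves of the same color,
and $a \not\equiv b \pmod{4h}$. By \eqref{eq:level}, the zeros of $d$ are
given by
\begin{equation}\label{eq:same}
x \equiv h + \frac{a+b}{2} \pmod{2h}.
\end{equation}
Hence $L$ is an arrangement. It is nontrivial, since the axis avoids $O$.

\medskip
\emph{Vertices on a wave.}
A wave is represented by the segment $y = s(x-a)$, $a-h \leq x < a+h$, with
$s \in \{1,3\}$. This segment has $2h$ points with integer $x$. They include
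its crossings with the spokes, with the axis (at $x=a$), and, by
\eqref{eq:same}, with the waves of its own color.

A vertex $(x,y)$ on the segment with $x \notin \mathbb{Z}$ therefore lies on
both a red wave and a blue wave. Write $y = 3u$. Applying \eqref{eq:parity} to
the red wave and to the blue wave gives, with independent signs,
\[
u \equiv \pm x \qquad \text{and} \qquad 3u \equiv \pm x \pmod{2}.
\]
Thus $3u-u$ or $3u+u$ is an even integer, and in either case
$2u \in \mathbb{Z}$. But $u \notin \mathbb{Z}$, because
$x \notin \mathbb{Z}$. On the blue wave we have $|3u| \leq h = 3j+1$, so $u$
is one of the $2j$ numbers
\[
\pm\tfrac12,\ \pm\tfrac32,\ \dots,\ \pm\bigl(j-\tfrac12\bigr).
\]
The height $3u$ determines the point of the segment. So the wave has at most
$2h + 2j = 8j+2$ vertices.

\medskip
\emph{Vertices on the axis.}
We have just seen that the waves cross the axis at integer $x$. So the axis
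has only $2h = 6j+2$ vertices.

\medskip
\emph{Vertices on a spoke.}
Apart from $O$ and $(k,0)$, a vertex on the spoke $x = k$ is $(k,u)$ or
$(k,3u)$, where $u = w(k-a) \neq 0$ for some even $a$. By \eqref{eq:parity},
$u$ is an integer of the same parity as $k$, and $|u| \leq h \leq 4j$. The
interval $[-4j,4j]$ contains $4j$ nonzero integers of each parity. So the
spoke has at most $2 + 2 \cdot 4j = 8j+2$ vertices.
\end{proof}

\section{Open problems}\label{sec:openProblems}

The first part of the proof shows that distinct curves $y = s\,w(x-a)$ form an
arrangement for any real amplitudes $s \geq 0$ and any real shifts $a$. The
particular values matter only for counting vertices, which leaves room to look
for better examples.

\begin{prob}
Is there an $\epsilon > 0$ for which other choices of amplitudes, shifts, and
spokes give arbitrarily large nontrivial arrangements of $n$ pseudolines with
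$r(L) \leq (4/9 - \epsilon)n$?
\end{prob}

The point $O$ lies on about a third of our curves. Lund, Purdy, and Smith
asked whether such a vertex can be avoided, and Dumitrescu \cite{Dum22} gave a
partial answer using straight lines with $r(L) \leq n/2 + O(1)$.

\begin{prob}[\cite{LPS14}]
For some fixed $c < 1/2$, are there arbitrarily large arrangements of $n$
pseudolines with $r(L) \leq cn$ in which every vertex lies on $o(n)$
pseudolines?
\end{prob}

\begin{thebibliography}{10}

\bibitem{Beck83}
J.~Beck, ``On the lattice property of the plane and some problems of Dirac,
Motzkin and Erd\H{o}s in combinatorial geometry,'' \emph{Combinatorica},
vol.~3, pp.~281--297, 1983.

\bibitem{Ber08}
L.~W. Berman, ``Symmetric simplicial pseudoline arrangements,''
\emph{Electron. J. Combin.}, vol.~15, no.~1, \#R13, 2008.

\bibitem{BMP05}
P.~Brass, W.~Moser, and J.~Pach, \emph{Research Problems in Discrete
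Geometry}. Springer, 2005.

\bibitem{Dir51}
G.~A. Dirac, ``Collinearity properties of sets of points,'' \emph{Quart. J.
Math.}, vol.~2, pp.~221--227, 1951.

\bibitem{Dum22}
A.~Dumitrescu, ``The Dirac--Goodman--Pollack conjecture,'' arXiv:2204.06101,
2022.

\bibitem{Epp05}
D.~Eppstein, blog post on the kaleidoscope construction of simplicial
arrangements, 2005; described in \cite{Ber08,LPS14}.

\bibitem{Han17}
Z.~Han, ``A note on weak Dirac conjecture,'' arXiv:1701.06266, 2017.

\bibitem{LPS14}
B.~Lund, G.~B. Purdy, and J.~W. Smith, ``A pseudoline counterexample to the
Strong Dirac conjecture,'' \emph{Electron. J. Combin.}, vol.~21, no.~2,
\#P2.31, 2014; arXiv:1202.3110.

\bibitem{PP12}
V.~Pilaud and M.~Pocchiola, ``Multitriangulations, pseudotriangulations and
primitive sorting networks,'' \emph{Discrete Comput. Geom.}, vol.~48,
pp.~142--191, 2012; arXiv:1009.5344.

\bibitem{ST83}
E.~Szemer\'edi and W.~T. Trotter, ``Extremal problems in discrete geometry,''
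\emph{Combinatorica}, vol.~3, pp.~381--392, 1983.

\end{thebibliography}

\end{document}
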